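\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\thb}{\boldsymbol{\theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\bar\beta}
\newcommand{\ptree}{\pi^{\mathsf{tree}}}
\newcommand{\pint}{\pi^{\mathsf{int}}}
\DeclareMathOperator*{\avg}{avg}

\title{Minimax Universal Portfolios with Dependent Side Information}
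\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single portfolio strategy is shown to compete with the best state-constant rebalanced portfolio under every stationary side-information process, when the state function is chosen in hindsight from a separable class of finite Natarajan dimension $d$. This removes the rate condition from the theorem of Bhatt, Ryu, and Kim (2022). The same strategy, which knows neither the horizon nor the law of the process, attains the minimax regret in three regimes of $\beta$-mixing. For a fixed number of stocks and states, this regret is of order $d\log(n/d)$ under finite-range dependence, $d\log^2(n/d)$ under geometric mixing, and $d^{r/(1+r)}n^{1/(1+r)}$ under polynomial mixing with exponent $r$. For every other mixing profile the strategy is optimal within a factor $O(\log n)$. The recent logarithmic bound of Wu and Szpankowski (2026) corresponds to the case of independent side information.
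\end{abstract}

\section{Introduction}

Consider an investor who trades $m\ge2$ stocks for $n$ days. The market on day $t$ is a nonzero vector $\xv_t\in\mathbb{R}_{\ge0}^m$ of price relatives. Before trading, the investor sees a side-information symbol $z_t\in\Zc$. A strategy $b$ then picks a probability vector $b(\cdot|\xv^{t-1};z^t)$ on $[m]=\{1,\dots,m\}$, and one unit of initial wealth grows to
\[
\W_n(b,\xv^n;z^n)=\prod_{t=1}^n\sum_{j\in[m]}b(j|\xv^{t-1};z^t)\,x_{tj}.
\]

Cover \cite{Cover} showed how to match the growth rate of the best constant rebalanced portfolio (CRP) in every market. Cover and Ordentlich \cite{CO} did the same for \emph{state-CRPs}, which hold one portfolio $\thb_s$ for each value $s\in[S]$ of an observed state. Bhatt, Ryu, and Kim \cite{BRK} let the state be $g(z_t)$, where $g\colon\Zc\to[S]$ is chosen in hindsight from a class $\Gc$ of finite Natarajan dimension $d$. Their main theorem gives expected regret $o(n)$ when $(Z_t)$ is stationary and
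\begin{equation}\label{eq:old}
\E[\rho(Z^n)]=o\Bigl(\frac{n}{\log^2n}\Bigr),\qquad
\rho(Z^n):=\sup_{f\in\Fc}\Bigl|\sum_{t=1}^n\bigl(f(Z_t)-\E f(Z_t)\bigr)\Bigr|,
\end{equation}
where $\Fc:=\{z\mapsto\one\{g(z)\ne g'(z)\}:g,g'\in\Gc\}$.

The i.i.d.\ case has since been settled. For log-loss prediction with two states, Wu, Heidari, Grama, and Szpankowski \cite{WHGS} obtained regret $O(d\log^2n)$, and Wu and Szpankowski \cite{WS} recently obtained the optimal $O(d\log n)$. Both results need exchangeable side information. The most natural side information in a market is a window of recent prices, and this is not exchangeable even when the market itself is i.i.d.

In this paper we treat dependent side information. We remove condition \eqref{eq:old} for separable classes, and we determine the minimax regret in the standard regimes of $\beta$-mixing. The table shows the dependence on $n$. All the upper bounds in its last column are attained by one strategy.

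\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Side information & Bhatt, Ryu, and Kim \cite{BRK} & This paper\\
\hline
stationary & $o(n)$ under \eqref{eq:old} & $o(n)$, also almost surely\\
$\beta_k=O(k^{-r})$ & $\widetilde O(n^{(3+r)/(3+2r)})$ & $\Theta(n^{1/(1+r)})$\\
$\beta_k=O(e^{-ck})$ & $\widetilde O(\sqrt n)$ for certain Markov markets & $\Theta(\log^2n)$\\
$\beta_k=0$ for $k\ge\tau$ & $\widetilde O(\sqrt n)$ for i.i.d.\ processes & $\Theta(\tau\log(n/\tau))$\\
\hline
\end{tabular}
\end{center}

Thus the factor $\log n$ that \cite{WS} removed for independent data cannot be removed under geometric mixing. Under polynomial mixing, by contrast, the optimal rate has no logarithmic factor at all. Coupling at one block length leaves such a factor, and we avoid it by coupling at all scales.

Section~\ref{sec:review} recalls how portfolios arise from probability assignments. Section~\ref{sec:main} presents the strategy, its guarantees, and examples. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:related} discusses related work and open points. The appendices contain two deferred proofs and show that separability cannot simply be omitted. Logarithms are natural, $C$ denotes absolute constants, and $C_r$ denotes constants depending only on $r$.

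\section{A Review of Portfolios and Probability Assignments}\label{sec:review}

\subsection{Probability Induced Portfolios}

A \emph{causal assignment} on a finite alphabet is a family of probability mass functions $q(y^n\|z^n)$, measurable in $z^n$, with $\sum_{y_n}q(y^n\|z^n)=q(y^{n-1}\|z^{n-1})$. Equivalently, it is the law of a randomized procedure that emits $y_t$ after reading $z^t$. Mixtures of causal assignments are causal.

Write $\xv(y^n)=\prod_tx_{ty_t}$. As in \cite{CO,BRK}, a positive causal assignment $q$ on $[m]$ induces the strategy
\[
\phi(q)(j|\xv^{t-1};z^t)=\frac{\sum_{y^{t-1}}q(y^{t-1}j\|z^t)\,\xv(y^{t-1})}{\sum_{y^{t-1}}q(y^{t-1}\|z^{t-1})\,\xv(y^{t-1})}.
\]
Its daily gains telescope, which gives
\begin{equation}\label{eq:wealth}
\W_n(\phi(q),\xv^n;z^n)=\sum_{y^n}q(y^n\|z^n)\,\xv(y^n).
\end{equation}

\subsection{Discrete Side Information}

Given states $w^n\in[S]^n$, the state-CRP $\thb_{1:S}$ earns
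\[
\prod_t\langle\thb_{w_t},\xv_t\rangle=\sum_{y^n}p_{\thb}(y^n\|w^n)\,\xv(y^n),
\qquad p_{\thb}(y^n\|w^n):=\prod_t\theta_{w_t,y_t}.
\]
The state-wise Laplace assignment $q_{\mathsf L}(y^n\|w^n)$ is the average of $p_{\thb}$ over independent uniform $\thb_1,\dots,\thb_S$. If state $s$ occurs $n_s$ times, with symbol counts $k_{s1},\dots,k_{sm}$, then $1/q_{\mathsf L}=\prod_s\binom{n_s+m-1}{m-1}\binom{n_s}{k_{s1},\dots,k_{sm}}$. Multinomial probabilities are at most one, so
\begin{equation}\label{eq:laplace}
p_{\thb}(y^n\|w^n)\le(n+1)^{S(m-1)}q_{\mathsf L}(y^n\|w^n).
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Universal Portfolios with Stationary Side Information}

Let $\Zc$ be a Polish space and $S\ge2$. Let $\Gc$ be a class of Borel functions $\Zc\to[S]$ of Natarajan dimension at most $d$, where $d\ge1$. Its set of \emph{patterns} on $z^n$ is $\Gc|_{z^n}=\{g(z^n):g\in\Gc\}$, where $g(z^n)=(g(z_1),\dots,g(z_n))$. We assume that $\Gc$ is \emph{separable}, meaning that some countable subclass has the same patterns on every finite set. Thresholds and halfspaces are examples. The regret
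\[
\Reg_n(b;\xv^n,z^n):=\sup_{g\in\Gc}\,\sup_{\thb_{1:S}}\,\log\frac{\prod_t\langle\thb_{g(z_t)},\xv_t\rangle}{\W_n(b,\xv^n;z^n)}
\]
depends only on patterns, so we may and do take $\Gc$ to be countable.

The criterion in \cite{BRK} is $\E\,\Reg_n(b;\Xv^n,Z^n)$, for an arbitrary joint law of market and side information. Our lower bounds use this criterion. Our upper bounds hold for the larger quantity
\[
\Reg_n(b;z^n):=\sup_{\xv^n}\Reg_n(b;\xv^n,z^n)\ge0 .
\]

It suffices to assign probabilities to state sequences. For a causal assignment $\pi$ on $[S]$, put
\[
q_\pi(y^n\|z^n)=\sum_{w^n}\pi(w^n\|z^n)\,q_{\mathsf L}(y^n\|w^n),\qquad
L(\pi;z^n)=\max_{w^n\in\Gc|_{z^n}}\log\frac1{\pi(w^n\|z^n)}.
\]
The assignment $q_\pi$ is causal and positive.

\begin{proposition}\label{prop:reduce}
$\Reg_n(\phi(q_\pi);z^n)\le S(m-1)\log(n+1)+L(\pi;z^n)$.
\end{proposition}

\begin{proof}
Keep only the term $w^n=g(z^n)$ in $q_\pi$. By \eqref{eq:laplace},
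\[
p_{\thb}(y^n\|g(z^n))\le(n+1)^{S(m-1)}e^{L(\pi;z^n)}q_\pi(y^n\|z^n).
\]
Multiply by $\xv(y^n)$, sum over $y^n$, and use \eqref{eq:wealth}.
\end{proof}

\paragraph{Proposed Strategy}
We mix two assignments, each described as a randomized procedure.

\emph{The tree assignment $\ptree$.} Emit a uniform state $w_1$. For $N=1,2,4,\dots$, treat the epoch $(N,2N]$ as follows.
\begin{itemize}
\item Let $\hat g$ be the first function, in a fixed enumeration of $\Gc$, with $\hat g(z^N)=w^N$. If there is none, take the first function of $\Gc$.
\item Arrange the dyadic subintervals of the epoch in a binary tree whose leaves are the days. Mark the root with probability $1/2$. Mark each child of a marked node independently with probability $1/2$.
\item On an unmarked day emit $\hat g(z_t)$. On a marked day emit a uniform state.
\end{itemize}

\emph{The interleaved assignment $\pint$.} First consider a binary class $\Hc$, and define three assignments on $\{0,1\}$.
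\begin{itemize}
\item If $w^{t-1}\in\Hc|_{z^{t-1}}$, let
\[
\sigma(s|w^{t-1};z^t)=\avg_{T\subseteq[t-1]}\frac{|\{u\in\Hc|_{z^t}:u_T=w_T,\ u_t=s\}|}{|\{u\in\Hc|_{z^t}:u_T=w_T\}|},
\]
where $\avg$ is the uniform average. Otherwise let $\sigma(s|w^{t-1};z^t)=1/2$.
\item The assignment $\sigma'$ erases each day independently with a probability drawn uniformly from $[0,1]$. It emits fair bits on erased days and runs $\sigma$ on the subsequence of other days. The erased subset of $[n]$ equals $J$ with probability $\nu_n(J)=\bigl[(n+1)\binom n{|J|}\bigr]^{-1}$.
\item The assignment $\sigma''$ draws $k\ge1$ with probability $\frac1{k(k+1)}$. It then runs an independent copy of $\sigma'$ on each residue class of days modulo $k$.
\end{itemize}
Now label the states by strings of $\lceil\log_2S\rceil$ bits. Each bit position turns $\Gc$ into a binary class. The assignment $\pint$ generates the bit sequences independently, each by the corresponding $\sigma''$. A string that labels no state is read as state $1$.

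The proposed strategy is
\[
b^*:=\phi(q_{\pi^*}),\qquad\pi^*:=\tfrac12\ptree+\tfrac12\pint .
\]
It depends only on $\Gc$, $S$, and $m$.

\subsection{Performance Guarantees and Examples}

We index stationary processes by $\mathbb Z$. The coefficient $\beta_k\in[0,1]$ is the total variation distance between the joint law of $(Z_t)_{t\le0}$ and $(Z_t)_{t\ge k}$ and the product of their laws. It is nonincreasing in $k$. Let $\psi(x)=x\log(e/x)$, with $\psi(0)=0$. This function is concave and increasing on $[0,1]$.

\begin{theorem}[Universality]\label{thm:univ}
For every stationary process $(Z_t)$, we have $\frac1n\Reg_n(b^*;Z^n)\to0$ almost surely and in expectation.
\end{theorem}

Neither ergodicity nor mixing is assumed. The next theorem gives rates.

\begin{theorem}[Rates]\label{thm:upper}
Let $(Z_t)$ be stationary.
\begin{enumerate}
\item[(a)] For all $n,k\ge1$,
\[
\E\,\Reg_n(b^*;Z^n)\le S(m-1)\log(n+1)+C(\log S)^2\Bigl[kd\log\Bigl(e+\frac n{kd}\Bigr)+n\psi(\beta_k)\Bigr].
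\]
\item[(b)] Suppose $\beta_k\le(\tau/k)^r$ for all $k\ge1$, where $\tau\ge1$ and $r>0$. Then for all $n\ge1$,
\[
\E\,\Reg_n(b^*;Z^n)\le S(m-1)\log(n+1)+C_r(\log S)^2(d\tau)^{\frac r{1+r}}n^{\frac1{1+r}}.
\]
\end{enumerate}
\end{theorem}

A \emph{profile} is a nonincreasing sequence $1=\bb_0\ge\bb_1\ge\cdots\ge0$. Its minimax regret is
\[
R_n(d,\bb):=\sup_{\Gc}\,\inf_b\,\sup_P\,\E_P\,\Reg_n(b;\Xv^n,Z^n).
\]
Here $\Gc$ ranges over separable classes of Natarajan dimension at most $d$. The law $P$ ranges over joint laws under which $(Z_t)$ is stationary with $\beta_k\le\bb_k$ for all $k\ge1$. The strategy $b$ may depend on $n$ and $\bb$.

\begin{theorem}[Lower bound]\label{thm:lower}
For every profile and every integer $1\le\ell\le\lceil n/2\rceil$,
\[
R_n(d,\bb)\ge\frac{d\ell}8\log\Bigl(1+\frac{n\bb_{\ell-1}}{8d\ell}\Bigr).
\]
\end{theorem}

\begin{corollary}[Minimax regret]\label{cor:minimax}
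Let $\tau\ge1$ be an integer, and suppose $x:=n/(d\tau)\ge4$. Up to constants depending only on $S$, $m$, and $r$,
\[
R_n(d,\bb)\asymp
\begin{cases}
d\tau\log x&\text{if }\bb_k=\one\{k<\tau\},\\
d\tau\log^2x&\text{if }\bb_k=e^{-k/\tau},\\
d\tau\,x^{1/(1+r)}&\text{if }\bb_k=\min\{1,(\tau/k)^r\}.
\end{cases}
\]
For an arbitrary profile and $n\ge d$, let $k_*$ be the least $k\ge1$ with $dk\ge n\bb_k$. Then
\[
dk_*\lesssim R_n(d,\bb)\lesssim dk_*\log(en).
\]
All the upper bounds are attained by $b^*$.
\end{corollary}

The corollary is derived in Appendix~\ref{app:cor}. The profile $\bb\equiv1$ has linear minimax regret, so the convergence in Theorem~\ref{thm:univ} cannot be uniform over processes.

\begin{example}[i.i.d.\ processes]
Here $\beta_1=0$, and Theorem~\ref{thm:upper}(a) gives regret $O((Sm+d\log^2S)\log n)$. For $S=m=2$ this is the order obtained in \cite{WS}.
\end{example}

\begin{example}[Polynomial mixing]
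If $\beta_k=O(k^{-r})$, the regret is $O(n^{1/(1+r)})$. The exponent $\frac{3+r}{3+2r}$ from \cite{BRK} is larger for every $r>0$, and it never falls below $1/2$. For $r=3$ the exponent drops from $2/3$ to $1/4$.
\end{example}

\begin{example}[Market history]\label{ex:history}
Let the market be stationary and let $Z_t=(\Xv_{t-k},\dots,\Xv_{t-1})$. Theorem~\ref{thm:univ} applies without further assumptions. If the market is i.i.d., then $\beta_k=0$ and the regret is $O(kd\log n)$. If it is a geometrically ergodic Markov chain, then its $\beta$-coefficients decay geometrically \cite{Bradley}. So do those of $(Z_t)$, and the regret is $O(d\log^2n)$.
\end{example}

\section{Proofs}\label{sec:proofs}

We use the following known facts.
\begin{enumerate}
\item[(F1)] \emph{Growth} \cite{HL}. We have $|\Gc|_{z^n}|\le\sum_{i\le d}\binom niS^{2i}\le(eS^2(1+n/d))^d$. A binary class of VC dimension at most $D$ has at most $\sum_{i\le D}\binom ni\le\binom{n+D}D$ patterns on $n$ points (Sauer's lemma).
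\item[(F2)] \emph{Edge density} \cite{HLW}. A set $U\subseteq\{0,1\}^n$ of VC dimension at most $D$ contains at most $D|U|$ unordered pairs at Hamming distance one.
\item[(F3)] \emph{Covering} \cite{Haussler}. Let $Q$ be a probability measure and $0<\epsilon\le1$. A binary class of VC dimension at most $v$ has an $\epsilon$-cover in $L_1(Q)$ consisting of at most $e(v+1)(2e/\epsilon)^v$ of its members.
\item[(F4)] \emph{Coupling} (Berbee's lemma \cite{Berbee}, applied successively). Let $B_1,B_2,\dots$ be successive blocks of a stationary process with values in a Polish space. Suppose the first index of each block exceeds the last index of the previous one by at least $k$. On an extended probability space there are independent $B_1^*,B_2^*,\dots$ such that $B_i^*$ has the law of $B_i$ and $\Prob(B_i^*\ne B_i)\le\beta_k$.
\item[(F5)] \emph{Uniform ergodic theorem} \cite[Theorem 1]{AN}. Consider a countable VC class of Borel sets in a Polish space. Along any stationary ergodic process, the relative frequencies of these sets converge to their probabilities uniformly over the class, almost surely.
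\end{enumerate}

For $k\ge1$, let $\Fc_k$ be the class of functions $(z_1,\dots,z_k)\mapsto\max_if(z_i)$ with $f\in\Fc$. In particular $\Fc_1=\Fc$. If $\Fc_k$ shatters $v$ points, (F1) gives $2^v\le(eS^2(1+kv/d))^{2d}$. With $u=v/d$ this implies $u\log2\le2\log(eS^2k)+2\log(1+u)$. Hence
\begin{equation}\label{eq:vc}
\mathrm{VCdim}(\Fc_k)\le Cd\log(Sk).
\end{equation}
The same calculation bounds the VC dimension of each bit class by $Cd\log S$.

Since $L(\pi^*;z^n)\le\log2+\min\{L(\ptree;z^n),L(\pint;z^n)\}$, Proposition~\ref{prop:reduce} lets us use whichever component is convenient.

\subsection{Proof of Theorem~\ref{thm:univ}}

Let $k\le N$ be powers of two. Say that $f\in\Fc$ \emph{hits} an interval if $f(Z_t)=1$ for some $t$ in it. Let $M_k(N)$ be the largest number of dyadic subintervals of $(N,2N]$ of length $k$ that are hit by a single $f\in\Fc$ vanishing on $Z_1,\dots,Z_N$.

\begin{lemma}\label{lem:tree}
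With $N$ and $k$ ranging over powers of two,
\[
L(\ptree;Z^n)\le\log S+\sum_{N<n}c(N),\qquad
c(N):=\log2+2\log2\sum_{k\le N}M_k(N)+M_1(N)\log S .
\]
\end{lemma}

\begin{proof}
The probability of a state sequence can only decrease when the sequence is extended, so we may complete the last epoch. Fix $g$, and condition on having emitted $g(Z^N)$. Then $f=\one\{g\ne\hat g\}$ vanishes on $Z^N$. Consider the event that the marked nodes are exactly those hit by $f$. It is decided by one coin for the root and at most two coins for each hit node. Its probability is therefore at least $2^{-1-2\sum_kM_k(N)}$. On this event, the whole epoch is emitted correctly with conditional probability at least $S^{-M_1(N)}$.
\end{proof}

If $f$ vanishes on $Z^N$, then $N\,\E f(Z_1)\le\rho(Z^N)$. It follows that
\begin{equation}\label{eq:M1}
M_1(N)\le2\rho(Z^N)+\rho(Z^{2N}).
\end{equation}
By (F5) and \eqref{eq:vc}, $M_1(N)/N\to0$ almost surely under every stationary ergodic law. This convergence defines a Borel set of sequences that does not depend on the law. By the ergodic decomposition, that set has probability one under every stationary law.

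Next, $M_k(N)\le\min\{M_1(N),N/k\}$, so
\begin{equation}\label{eq:Mk}
\frac1N\sum_{k\le N}M_k(N)\le\sum_{i\ge0}\min\Bigl\{\frac{M_1(N)}N,2^{-i}\Bigr\}.
\end{equation}
The right side tends to zero by dominated convergence. Thus $c(N)=o(N)$, and Lemma~\ref{lem:tree} gives $L(\ptree;Z^n)=o(n)$ almost surely. Since $c(N)\le CN\log S$ always, bounded convergence gives the statement in expectation.\qed

\subsection{Proof of Theorem~\ref{thm:upper}(a)}

Let $\Hc$ be one of the bit classes, and let $D$ be an integer with $\max\{d,\mathrm{VCdim}(\Hc)\}\le D\le Cd\log S$. For assignments on $\{0,1\}$, the maximum in the definition of $L$ is taken over $\Hc|_{z^n}$. Put $\Lambda_n=(e(1+n/D))^{5D}$.

\subsubsection*{Step 1. Independent Side Information}

A bound of the following type was first proved by Wu and Szpankowski \cite{WS}, for an assignment based on counting subcubes. We include a short proof for $\sigma$. It has the same outline as theirs: a telescoping potential, followed by reverse exposure of a random order.

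\begin{lemma}\label{lem:iid}
If $Z^n$ is i.i.d., then $\E\exp\bigl(\frac12L(\sigma;Z^n)\bigr)\le\Lambda_n$.
\end{lemma}

\begin{proof}
Fix $z^n$ and $w\in\Hc|_{z^n}$. For $T\subseteq I\subseteq[n]$, let $V(I,T)\ge1$ be the number of patterns of $\Hc$ on $(z_i)_{i\in I}$ that agree with $w$ on $T$. Define
\[
\Phi(I)=\avg_{T\subseteq I}\log V(I,T),\qquad
\delta(I,i)=\avg_{T\subseteq I\setminus\{i\}}\log\frac{V(I,T)}{V(I\setminus\{i\},T)}.
\]
Let $a$ and $a'$ be the averages over $T\subseteq[t-1]$ of $\log V([t],T)$ and $\log V([t],T\cup\{t\})$, respectively. Then $\Phi([t])=(a+a')/2$ and $a=\delta([t],t)+\Phi([t-1])$. By Jensen's inequality,
\[
-\log\sigma(w_t|w^{t-1};z^t)\le a-a'=2\bigl(\delta([t],t)+\Phi([t-1])-\Phi([t])\bigr).
\]
Summing over $t$, and using $\Phi(\emptyset)=0$ and $\Phi\ge0$, we obtain
\begin{equation}\label{eq:telescope}
\sigma(w\|z^n)^{-1/2}\le\exp\sum_{t=1}^n\delta([t],t).
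\end{equation}

For $i\in I\setminus T$, put $e_i(T)=V(I,T)-V(I\setminus\{i\},T)$. This is the number of pairs of patterns counted by $V(I,T)$ that differ only at $i$. Hence $V(I\setminus\{i\},T)\ge V(I,T)/2$, and $\sum_{i\in I\setminus T}e_i(T)\le DV(I,T)$ by (F2). Jensen's inequality now gives
\[
\sum_{i\in I}e^{\delta(I,i)}\le|I|+2\sum_{i\in I}\avg_{T\subseteq I\setminus\{i\}}\frac{e_i(T)}{V(I,T)}
=|I|+4\avg_{T\subseteq I}\sum_{i\in I\setminus T}\frac{e_i(T)}{V(I,T)}\le|I|+4D.
\]

Present the points in a uniformly random order $i_1,\dots,i_n$, and let $I_t=\{i_1,\dots,i_t\}$. Given $i_{t+1},\dots,i_n$, the set $I_t$ is fixed and $i_t$ is uniform on it. Integrating out $i_1,i_2,\dots$ in turn yields
\[
\E\exp\sum_t\delta(I_t,i_t)\le\prod_{t=1}^n\Bigl(1+\frac{4D}t\Bigr)=\binom{n+4D}{4D}.
\]
Apply \eqref{eq:telescope} in this order, and sum over the at most $\binom{n+D}D$ patterns $w$. The product of the two binomial coefficients is at most $\Lambda_n$. Finally, a random reordering does not change the law of $Z^n$.
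\end{proof}

\subsubsection*{Step 2. Erasing the Coupling Failures}

Fix $k$. Let $\xi^N$ be the side information on one residue class modulo $k$ in $[n]$, with $N\ge1$. By (F4) there is an i.i.d.\ sequence $\tilde\xi^N$ such that $J=\{i:\xi_i\ne\tilde\xi_i\}$ satisfies $\E|J|\le N\beta_k$.

The set $J$ depends on $\tilde\xi^N$, so Lemma~\ref{lem:iid} does not apply directly to its complement. For each deterministic $A\subseteq[N]$, put
\[
Y_A=\exp\bigl(\tfrac12L(\sigma;\tilde\xi_{[N]\setminus A})\bigr),\qquad\text{and let}\quad\bar Y=\sum_A\nu_N(A)Y_A .
\]
Then $\E\bar Y\le\Lambda_N$ by Lemma~\ref{lem:iid}, and $Y_J\le\bar Y/\nu_N(J)$. Keeping only the term of $\sigma'$ in which exactly $J$ is erased, we find
\[
L(\sigma';\xi^N)\le\log\frac1{\nu_N(J)}+|J|\log2+2\log Y_J
\le3\log\frac1{\nu_N(J)}+|J|\log2+2\log\bar Y .
\]
We have $\log\binom N{|J|}\le N\psi(|J|/N)$, $\beta_k\le\psi(\beta_k)$, and $N+1\le\binom{N+D}D\le(e(1+N/D))^D$. By Jensen's inequality,
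\[
\E L(\sigma';\xi^N)\le13D\log\bigl(e(1+N/D)\bigr)+4N\psi(\beta_k).
\]
Sum over the residue classes, using concavity in $N$, and add $\log(k(k+1))\le k$ for the choice of $k$. This gives
\[
\E L(\sigma'';Z^n)\le14kD\log\Bigl(e\Bigl(1+\frac n{kD}\Bigr)\Bigr)+4n\psi(\beta_k).
\]
The sum of these bounds over the $\lceil\log_2S\rceil$ bit classes bounds $\E L(\pint;Z^n)$, which proves part (a).\qed

\subsection{Proof of Theorem~\ref{thm:upper}(b)}

We bound the quantities $M_k(N)$ in Lemma~\ref{lem:tree}. Steps 1 and 2 concern an arbitrary countable class of binary Borel functions $f$ with VC dimension at most $v$, where $v\ge1$ is an integer.

\subsubsection*{Step 1. Independent Blocks That Are Rarely Active}

In the next lemma, the logarithm involves only the expected number of active blocks. It does not involve their length. The proof is in Appendix~\ref{app:offset}.

\begin{lemma}\label{lem:offset}
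Let $(A_i,\xi_{i1},\dots,\xi_{i\ell})$, $i\in[N]$, be i.i.d.\ tuples with $A_i\in\{0,1\}$ and $\E A_i\le p$. The entries of a tuple may be arbitrarily dependent. Put $a_i(f)=\frac{A_i}\ell\sum_tf(\xi_{it})$. Then for $0<\eta\le1$,
\[
\E\sup_f\Bigl\{\Bigl|\sum_i\bigl(a_i(f)-\E a_i(f)\bigr)\Bigr|-\eta\sum_i\E a_i(f)\Bigr\}\le\frac{Cv}\eta\log\Bigl(e+\frac{Np}v\Bigr).
\]
\end{lemma}

\subsubsection*{Step 2. Coupling at All Scales}

\begin{lemma}\label{lem:multi}
Let $(\xi_t)$ be stationary with $\beta_k\le(\tau/k)^r$ for all $k\ge1$, where $\tau\ge1$. Write $\mu f=\E f(\xi_1)$. If $n$ is a power of two, then
\[
\E\sup_f\Bigl\{\Bigl|\sum_{t=1}^n(f(\xi_t)-\mu f)\Bigr|-\frac n2\mu f\Bigr\}\le C(1+r)(v\tau)^{\frac r{1+r}}n^{\frac1{1+r}}.
\]
\end{lemma}

\begin{proof}
Define $\kappa$ by $\kappa^{1+r}=\tau^rn/v$, so that the claimed bound is $C(1+r)v\kappa$. The left side is at most $n$. If $\kappa<1$, then $n<v$ and hence $n\le v\kappa$. So assume $\kappa\ge1$, and choose $K=8^J$ with $\kappa\le K<8\kappa$. If $K\ge n$, then $n\le8\kappa$ and we are done again. So assume also that $2K$ divides $n$.

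For $N$ independent copies $(\xi_{i1},\dots,\xi_{i\ell})$ of $(\xi_1,\dots,\xi_\ell)$, let
\[
\Gamma(\ell,N,\lambda)=\E\sup_f\Bigl\{\Bigl|\sum_{i=1}^N\sum_{t=1}^\ell(f(\xi_{it})-\mu f)\Bigr|-\lambda N\ell\,\mu f\Bigr\}.
\]
We must bound $\Gamma(n,1,\frac12)$.

\emph{The top scale.} Cut $[n]$ into blocks of length $K$. There are $N_0=n/(2K)$ odd blocks and $N_0$ even blocks. Apply (F4) to each family. A coupling failure changes a sum by at most $K$, so
\begin{equation}\label{eq:top}
\Gamma(n,1,\tfrac12)\le2\Gamma(K,N_0,\tfrac12)+n\beta_K\le2\Gamma(K,N_0,\tfrac12)+v\kappa .
\end{equation}

\emph{The lower scales.} At smaller scales the failures are too many to be discarded in this way. We use instead that they cancel in expectation. We claim that for $0<\lambda\le1$,
\begin{equation}\label{eq:rec}
\Gamma(8k,N,\lambda)\le2\Gamma(k,4N,\lambda/2)+\frac{Ckv}\lambda\log\Bigl(e+\frac{4N\beta_k}v\Bigr).
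\end{equation}
Cut each of the $N$ blocks into eight pieces of length $k$, and consider the four odd pieces. By (F4), couple them to four independent pieces. Do this independently and in the same way for each $i\in[N]$. Let $A_i$ indicate that some piece of block $i$ has changed, so that $\E A_i\le4\beta_k$.

Let $u_i$ and $\tilde u_i$ be the averages of $f$ over the $4k$ original points and the $4k$ coupled points. Both have mean $\mu f$, and $u_i-\tilde u_i=A_iu_i-A_i\tilde u_i$. Therefore $\E[A_iu_i]=\E[A_i\tilde u_i]\le\mu f$, and
\begin{align*}
\Bigl|\sum_i(u_i-\mu f)\Bigr|-\lambda N\mu f
&\le\Bigl\{\Bigl|\sum_i(\tilde u_i-\mu f)\Bigr|-\frac\lambda2N\mu f\Bigr\}\\
&\quad+\Bigl\{\Bigl|\sum_i(A_iu_i-\E[A_iu_i])\Bigr|-\frac\lambda4\sum_i\E[A_iu_i]\Bigr\}\\
&\quad+\Bigl\{\Bigl|\sum_i(A_i\tilde u_i-\E[A_i\tilde u_i])\Bigr|-\frac\lambda4\sum_i\E[A_i\tilde u_i]\Bigr\}.
\end{align*}
Multiply by $4k$, and take the supremum over $f$ and the expectation. The first term becomes $\Gamma(k,4N,\lambda/2)$. Lemma~\ref{lem:offset} with $\eta=\lambda/4$ bounds the other two. Adding the same estimate for the even pieces proves \eqref{eq:rec}.

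\emph{Summing the scales.} Put $\ell_j=8^{-j}K$, $N_j=4^jN_0$, and $\lambda_j=2^{-j-1}$. Apply \eqref{eq:rec} $J$ times, and bound $\Gamma(1,N_J,\lambda_J)$ by Lemma~\ref{lem:offset} with $p=1$. Since $\beta_{\ell_j}\le(\tau/\ell_j)^r$ and $1\le(\tau/\ell_J)^r$, we obtain
\[
\Gamma(K,N_0,\tfrac12)\le Cv\sum_{j=0}^J\frac{2^j\ell_j}{\lambda_j}\log\Bigl(e+\frac{N_j(\tau/\ell_j)^r}v\Bigr).
\]
Here $2^j\ell_j/\lambda_j=2^{1-j}K$, and
\[
\frac{N_j(\tau/\ell_j)^r}v=4^j8^{jr}\frac{\kappa^{1+r}}{2K^{1+r}}\le8^{j(1+r)}.
\]
Hence $\Gamma(K,N_0,\frac12)\le C(1+r)vK\sum_{j\ge0}(j+1)2^{-j}\le C(1+r)v\kappa$. Together with \eqref{eq:top}, this proves the lemma.
\end{proof}

\subsubsection*{Step 3. Counting the Marked Nodes}

Fix powers of two $k\le N$, and let $n'=N/k$. The block process $\xi_i=(Z_{(i-1)k+1},\dots,Z_{ik})$ is stationary. Its $j$th mixing coefficient is at most $\beta_{(j-1)k+1}\le(\tau/j)^r$.

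Let $G_1$ and $G_2$ be the suprema in Lemma~\ref{lem:multi} for the class $\Fc_k$, taken on $\xi_1,\dots,\xi_{n'}$ and on $\xi_{n'+1},\dots,\xi_{2n'}$ respectively. If $f\in\Fc_k$ vanishes on the first sample, then $n'\mu f\le2G_1$. Its sum over the second sample is then at most $\frac32n'\mu f+G_2\le3G_1+G_2$. Thus $M_k(N)\le3G_1+G_2$, and by \eqref{eq:vc},
\[
\E M_k(N)\le C_r\log(Sk)\,(d\tau)^{\frac r{1+r}}(N/k)^{\frac1{1+r}}.
\]
The series $\sum_k\log(Sk)\,k^{-1/(1+r)}$ over powers of two is at most $C_r\log S$. Therefore
\[
\E c(N)\le C_r(\log S)^2(d\tau)^{\frac r{1+r}}N^{\frac1{1+r}}.
\]
Summing over the epochs in Lemma~\ref{lem:tree} proves part (b).\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

The side information will consist of rare bursts of length $\ell$. Each burst performs $\ell$ steps of a binary search for a hidden threshold.

\subsubsection*{Step 1. The Class, the Process, and the Market}

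Let $\Zc=([d]\times[0,1])\cup\{*\}$. For $\gamma\in[0,1]^d$, define $g_\gamma(c,u)=1+\one\{u\le\gamma_c\}$ and $g_\gamma(*)=1$. This class has Natarajan dimension $d$. It is separable, because rational $\gamma$ produce all its patterns. Let $\gamma_{c,1},\gamma_{c,2},\dots$ be the binary digits of $\gamma_c$.

Put $p=\bb_{\ell-1}/(4\ell)$. Let $(U_s)_{s\in\mathbb Z}$ be i.i.d.\ with
\[
\Prob(U_s=0)=1-p,\qquad\Prob(U_s=(c,j))=q_j:=2^{-j}p/d\quad(c\in[d],\ j\ge1).
\]
If $U_s=0$ for all $s\in(t-\ell,t]$, set $Z_t=*$. Otherwise, let $s$ be the last index in this window with $U_s\ne0$, say $U_s=(c,j)$. Give day $t$ the \emph{type} $c$ and the \emph{depth} $i=(j-1)\ell+t-s+1$, and set
\[
Z_t=\Bigl(c,\ \sum_{a<i}\gamma_{c,a}2^{-a}+2^{-i}\Bigr).
\]
If no coordinate of $\gamma$ is a dyadic rational, then $g_\gamma(Z_t)=1+\gamma_{c,i}$.

For fixed $\gamma$, the process $(Z_t)$ is stationary. Since $Z_t$ is a function of $U_{t-\ell+1},\dots,U_t$, we have $\beta_k=0$ for $k\ge\ell$. Now replace $(U_s)_{s\le0}$ by an independent copy. This produces a copy of $(Z_t)_{t\ge1}$ that is independent of $(Z_t)_{t\le0}$. It differs from the original with probability at most $2p\ell$. So for $1\le k<\ell$ we have $\beta_k\le2p\ell\le\bb_{\ell-1}\le\bb_k$, and the process obeys the profile.

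Let $Y_t=g_\gamma(Z_t)$, and let $\Xv_t$ be the $Y_t$-th unit vector. The state-CRP that holds only stock $s$ in state $s\in\{1,2\}$ has wealth $1$. The regret of any strategy $b$ is therefore at least $\sum_{t\le n}-\log b(Y_t|\Xv^{t-1};Z^t)$, a sum of nonnegative terms.

\subsubsection*{Step 2. Counting Unpredictable Days}

Draw $\gamma$ uniformly and independently of $U$. Call $t\in[n]$ a \emph{record} if $Z_t\ne*$ and its depth exceeds that of every earlier day in $[n]$ of the same type. Whether $t$ is a record depends only on $U$. Given $U$, at a record of type $c$ and depth $i$, the pair $(\Xv^{t-1},Z^t)$ is a function of digits other than $\gamma_{c,i}$. So $Y_t$ is a fair bit independent of this pair, and the day contributes at least $\log2$ in expectation.

Let $n'=n-\ell+1\ge n/2$. For $c\in[d]$, $j\ge1$, and $s\in[n']$, consider the event that
\begin{itemize}
\item $U_s=(c,j)$ and $U_{s+1}=\dots=U_{s+\ell-1}=0$, and
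\item no $U_{s'}$ with $1-\ell<s'<s$ equals $(c,j')$ for any $j'\ge j$.
\end{itemize}
On this event the days $s,\dots,s+\ell-1$ are records of type $c$, with depths $(j-1)\ell+1,\dots,j\ell$. Different pairs $(c,j)$ thus give different records. For fixed $(c,j)$ the events are disjoint in $s$. Since $\sum_{j'\ge j}q_{j'}=2q_j\le p$ and $p\ell\le1/4$, their total probability is
\[
\sum_{s=1}^{n'}q_j(1-p)^{\ell-1}(1-2q_j)^{s+\ell-2}
\ge\frac14\bigl(1-(1-2q_j)^{n'}\bigr)\ge\frac18\min\{1,nq_j\}.
\]
For $y\ge0$ we have $\min\{1,y\}\ge\log_2\frac{1+y}{1+y/2}$. Taking $y=nq_j$, the sum over $j$ telescopes, and $\sum_{j\ge1}\min\{1,nq_j\}\ge\log_2(1+\frac{np}{2d})$. The expected regret, averaged over $\gamma$, is therefore at least
\[
\log2\cdot\frac{d\ell}8\log_2\Bigl(1+\frac{np}{2d}\Bigr)=\frac{d\ell}8\log\Bigl(1+\frac{n\bb_{\ell-1}}{8d\ell}\Bigr).
\]
The supremum over fixed $\gamma$ is at least this average.\qed

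\section{Related Work and Discussion}\label{sec:related}

The model and the reduction to probability assignment are those of \cite{BRK}, which builds on \cite{Cover,CO,BK}. For i.i.d.\ side information, the square-root bounds of \cite{BK,BRK} were improved to polylogarithmic ones in \cite{BFR} for well-specified data and in \cite{WHGS} for arbitrary outcomes. The optimal order is due to \cite{WS}, and we claim no new rate in that case.

Other departures from independence have been studied. They include smoothed adversaries with a known \cite{BHS} or unknown \cite{LR} base measure, processes with a bounded number of conditional laws \cite{WGS}, and processes for which the learner has a simulator \cite{VSGR}. These assumptions differ from mixing. For instance, take an i.i.d.\ market with a density and a window $k\ge2$ in Example~\ref{ex:history}. The conditional laws of $Z_t$ given the past then live on uncountably many disjoint slices, so they have no common base measure. Hanneke \cite{Hanneke} proves online consistency under stationary covariates against each fixed measurable predictor, whereas our comparator is chosen in hindsight for each $n$.

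Several ingredients are borrowed. Doubling epochs with empirical covers appear in \cite{LM,BK,BRK}, and mixing over the positions of errors goes back to \cite{BPS}. Theorem~\ref{thm:univ} rests on the theorem of Adams and Nobel \cite{AN}. What allows its use is that the tree assignment pays for a set of errors according to its density, whereas the analysis in \cite{BRK} pays $\log n$ for each error. Theorem~\ref{thm:upper}(a) combines the i.i.d.\ bound with classical blocking and coupling \cite{Berbee,Yu}. Empirical processes under $\beta$-mixing were studied in \cite{Yu,DMR}, and Lemma~\ref{lem:offset} uses offset symmetrization as in \cite{LRS}. Binary search on several thresholds is a standard source of lower bounds; see \cite{WGS}. To our knowledge, the recursion in Lemma~\ref{lem:multi}, the stationary burst construction, and the resulting matching rates for dependent side information are new.

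Three points remain open. For general profiles, Corollary~\ref{cor:minimax} leaves a gap of up to $\log n$. We have not optimized the factor $(\log S)^2$. Finally, we make no claim that $b^*$ can be computed efficiently.

\appendix

\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:offset}}\label{app:offset}

We suppress the argument $f$. Put $s=\sum_i\E a_i$ and $\Delta=|\sum_ia_i-s|$. Since $s\ge\sum_ia_i-\Delta$ and $\eta\le1$,
\[
\Delta-\eta s\le\tfrac32\Delta-\tfrac\eta2\Bigl(s+\sum_ia_i\Bigr).
\]
Let $(a_i')$ come from an independent copy of the tuples, and let $(\epsilon_i)$ be independent random signs. Use Jensen's inequality, and then swap the $i$th tuples of the two samples whenever $\epsilon_i=-1$. The quantity to be bounded is at most
\[
\E\sup_f\Bigl\{\frac32\Bigl|\sum_i\epsilon_i(a_i-a_i')\Bigr|-\frac\eta2\sum_i(a_i+a_i')\Bigr\}
\le3\,\E\sup_f\Bigl\{\Bigl|\sum_i\epsilon_ia_i\Bigr|-\frac\eta3\sum_ia_i\Bigr\}.
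\]

Condition on the tuples, and let $M=\sum_iA_i$. If $M\le v$, the last supremum is at most $v$. Otherwise apply (F3), with radius $v/M$, to the empirical measure of the $M\ell$ points in the blocks with $A_i=1$. We obtain $H\le e(v+1)(2eM/v)^v$ functions such that every $f$ satisfies $\sum_i|a_i(f)-a_i(f')|\le v$ for one of them, $f'$. Restricting the supremum to these functions costs at most $2v$.

For fixed $a_i\in[0,1]$, either sign, and $\lambda=2\eta/3$,
\[
\E\exp\Bigl(\pm\lambda\sum_i\epsilon_ia_i-\frac{\lambda\eta}3\sum_ia_i\Bigr)
\le\exp\sum_i\Bigl(\frac{\lambda^2a_i^2}2-\frac{\lambda\eta a_i}3\Bigr)\le1 .
\]
So the expected maximum over the $H$ functions is at most $\lambda^{-1}\log(2H)$. In both cases the conditional expectation is at most $\frac{Cv}\eta\log(e+M/v)$. Jensen's inequality and $\E M\le Np$ finish the proof.\qed

\subsection{Proof of Corollary~\ref{cor:minimax}}\label{app:cor}

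Since $\log(n+1)\le d\tau+\log x$, the first term of Theorem~\ref{thm:upper} is absorbed in each of the three rates.

\emph{Finite range.} Take $k=\tau$ in Theorem~\ref{thm:upper}(a) and $\ell=\tau$ in Theorem~\ref{thm:lower}.

\emph{Geometric mixing.} For the upper bound take $k=\lceil\tau\log x\rceil$. Then $n\psi(\beta_k)\le n\psi(1/x)=d\tau\log(ex)$. For the lower bound take $\ell=\lceil\frac\tau2\log x\rceil$, which is at most $\min\{2\tau\log x,\lceil n/2\rceil\}$. Then $\bb_{\ell-1}\ge x^{-1/2}$, and
\[
R_n\ge\frac{d\tau\log x}{16}\log\Bigl(1+\frac{\sqrt x}{16\log x}\Bigr)\gtrsim d\tau\log^2x .
\]

\emph{Polynomial mixing.} The upper bound is Theorem~\ref{thm:upper}(b). Let $\ell_0=\tau x^{1/(1+r)}\in[\tau,n]$ and $\ell=\lceil\ell_0/2\rceil\le\ell_0$. Then $n\bb_{\ell-1}\ge n(\tau/\ell_0)^r=d\ell_0\ge d\ell$. Hence $R_n\ge\frac{d\ell_0}{16}\log\frac98$.

\emph{Arbitrary profiles.} We have $k_*\le n$ and $n\psi(\bb_{k_*})\le dk_*\log(en)$, so Theorem~\ref{thm:upper}(a) gives the upper bound. Minimality of $k_*$ gives $n\bb_{k_*-1}\ge dk_*/2$; for $k_*=1$ this follows from $n\ge d$. Taking $\ell=\lceil k_*/2\rceil$ yields $R_n\ge\frac{dk_*}{16}\log\frac{17}{16}$.\qed

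\section{On the Separability Assumption}

Suppose that questions of measurability are set aside, as they are in \cite{BRK}, and that $\hat g$ is chosen by any fixed rule. Then Lemma~\ref{lem:tree}, \eqref{eq:M1}, and \eqref{eq:Mk} hold without separability. They give expected regret $o(n)$ whenever $\E\rho(Z^n)=o(n)$, which is weaker than \eqref{eq:old}.

Some assumption is needed, as the following variant of the orbit example in \cite{AN} shows. Let $\Zc$ be the space of left-infinite binary sequences. For each two-sided binary sequence $\omega$, let $g_\omega(z)=2$ if $z=(\dots,\omega_{s-1},\omega_s)$ for some $s$, and let $g_\omega(z)=1$ otherwise. Suppose two points both have state $2$ under some function of this class. Then one of them, $z$, arises from the other, $z'$, by deleting final symbols. Every function with $g(z')=2$ then has $g(z)=2$. So no pair is shattered, and the class has dimension one.

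Now let the $\omega_t$ be fair independent bits. Put $Z_t=(\dots,\omega_{t-2},\omega_{t-1},1)$, and let $\Xv_t$ be the $(1+\omega_t)$-th unit vector. The process $(Z_t)$ is stationary and ergodic. Almost surely the pasts of $\omega$ at different times are distinct, and then $g_\omega(Z_t)=1+\omega_t$ for all $t$. So the best state-CRP has wealth $1$. But $\omega_t$ is independent of $(\Xv^{t-1},Z^t)$, and every strategy has expected regret at least $n\log2$.

\begin{thebibliography}{99}\small

\bibitem{AN} T.~M. Adams and A.~B. Nobel. Uniform convergence of Vapnik--Chervonenkis classes under ergodic sampling. \emph{Ann. Probab.}, 38(4):1345--1367, 2010.

\bibitem{BPS} S.~Ben-David, D.~P\'al, and S.~Shalev-Shwartz. Agnostic online learning. In \emph{COLT}, 2009.

\bibitem{Berbee} H.~C.~P. Berbee. \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematical Centre Tracts 112, 1979.

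\bibitem{BHS} A.~Bhatt, N.~Haghtalab, and A.~Shetty. Smoothed analysis of sequential probability assignment. In \emph{NeurIPS}, 2023.

\bibitem{BK} A.~Bhatt and Y.-H. Kim. Sequential prediction under log-loss with side information. In \emph{ALT}, 2021.

\bibitem{BRK} A.~Bhatt, J.~J. Ryu, and Y.-H. Kim. On universal portfolios with continuous side information. arXiv preprint, February 2022. Also in \emph{AISTATS}, PMLR 206:4147--4163, 2023.

\bibitem{BFR} B.~Bilodeau, D.~J. Foster, and D.~M. Roy. Minimax rates for conditional density estimation via empirical entropy. \emph{Ann. Statist.}, 51(2), 2023.

\bibitem{Bradley} R.~C. Bradley. Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.}, 2:107--144, 2005.

\bibitem{Cover} T.~M. Cover. Universal portfolios. \emph{Math. Finance}, 1(1):1--29, 1991.

\bibitem{CO} T.~M. Cover and E.~Ordentlich. Universal portfolios with side information. \emph{IEEE Trans. Inform. Theory}, 42(2):348--363, 1996.

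\bibitem{DMR} P.~Doukhan, P.~Massart, and E.~Rio. Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 31(2):393--427, 1995.

\bibitem{Hanneke} S.~Hanneke. Universally consistent online learning with arbitrarily dependent responses. In \emph{ALT}, 2022.

\bibitem{Haussler} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A}, 69(2):217--232, 1995.

\bibitem{HLW} D.~Haussler, N.~Littlestone, and M.~K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.}, 115(2):248--292, 1994.

\bibitem{HL} D.~Haussler and P.~M. Long. A generalization of Sauer's lemma. \emph{J. Combin. Theory Ser. A}, 71(2):219--240, 1995.

\bibitem{LM} A.~Lazaric and R.~Munos. Hybrid stochastic-adversarial on-line learning. In \emph{COLT}, 2009.

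\bibitem{LRS} T.~Liang, A.~Rakhlin, and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. In \emph{COLT}, 2015.

\bibitem{LR} Z.~Liu and D.~M. Roy. Sequential probability assignment against smoothed adversaries with unknown base measure. arXiv:2611.25514, 2026.

\bibitem{VSGR} S.~Voitovych, A.~Shetty, N.~Golowich, and A.~Rakhlin. Learning with simulators: no regret in a computationally bounded world. arXiv:2606.13576, 2026.

\bibitem{WGS} C.~Wu, A.~Grama, and W.~Szpankowski. Online learning in dynamically changing environments. arXiv:2302.00103, 2023.

\bibitem{WHGS} C.~Wu, M.~Heidari, A.~Grama, and W.~Szpankowski. Expected worst case regret via stochastic sequential covering. arXiv:2209.04417, 2022.

\bibitem{WS} C.~Wu and W.~Szpankowski. Tight stochastic sequential covers for general VC classes with unknown i.i.d.\ features. arXiv:2611.00788, 2026.

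\bibitem{Yu} B.~Yu. Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.}, 22(1):94--116, 1994.

\end{thebibliography}

\end{document}
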